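\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Gs}{\mathsf G}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Gain}{\mathrm{Gain}}
\newcommand{\Ov}{\mathrm{Overlap}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The maximal overlap of two independent Erd\H{o}s--R\'enyi graphs:\\ a quadratic-time scheme and the threshold for stable algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximal number of common edges of two independent copies of $\mathbf G(n,p)$ over all vertex correspondences, and give its asymptotics for all $n^{-2}\ll p\le 1/2$. For $p=n^{-\alpha}$ with $\alpha\in(1/2,1)$, we find a $(1-o(1))$-optimal correspondence in time $O(n^2)$. This answers a question of Ding, Du and Gong, with the best possible exponent for adjacency-matrix input. A nearly quadratic approximation scheme exists whenever $p\ll\sqrt{\log n/n}$. For all larger $p$ we determine the exact threshold for stable algorithms: it is attained in polynomial time, lies strictly below the optimum, and cannot be beaten by polynomials of degree $o(n\log n)$. This settles a problem of Du, Gong and Huang.
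\end{abstract}

\section{Introduction}

Let $G$ and $\Gs$ be independent $\mathbf G(n,p)$ graphs on $[n]$, identified with their adjacency matrices, and let $N=\binom n2$. For a permutation $\pi\in S_n$ put
\[
\Ov(\pi)=\sum_{i<j}G_{ij}\Gs_{\pi(i)\pi(j)},\qquad \Gain(\pi)=\Ov(\pi)-Np^2 .
\]
Ding, Du and Gong \cite{DDG} proved that for $p=n^{-\alpha}$ with $\alpha\in(1/2,1)$ the maximal overlap is asymptotic to $n/(2\alpha-1)$, and that a $(1-\varepsilon)$-optimal permutation can be found in time $n^{C(\varepsilon)}$. They asked whether the exponent can be made independent of $\varepsilon$. We show that it can, and we treat all densities.

We assume throughout that $n^{-2}\ll p\le1/2$. For $p=O(n^{-2})$ the graphs have a bounded expected number of edges, and for $p>1/2$ one may complement both graphs. Define
\[
\sigma=p(1-p),\qquad \lambda=\frac{n\sigma^2}{\log n},\qquad h(x)=(1+x)\log(1+x)-x,\qquad \Phi(v)=v\,h^{-1}(1/v),
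\]
where $h$ is inverted on $[0,\infty)$, and let $r(c)=1-\sum_{k\ge1}\frac{k^{k-2}}{k!}c^{k-1}e^{-ck}$. If $p<\log n/n$, set $\OPT=\ALG=r(np)\,n$. Otherwise set
\[
\OPT=\Phi(\lambda/2)\,n\log n,\qquad \ALG=\Big(\int_0^1\Phi(\lambda t)\,dt\Big)\,n\log n .
\]
We write whp for ``with probability $1-o(1)$''. Running times count arithmetic operations.

\begin{thm}\label{thm:main}
Let $n^{-2}\ll p\le1/2$.
\begin{enumerate}
\item[(i)] $\max_{\pi}\Gain(\pi)/\OPT\to1$ in probability.
\item[(ii)] For every $\varepsilon>0$, a randomized algorithm with running time $O_\varepsilon(n^2+n^3p^2)$ outputs a permutation $\pi^*$ with $\Gain(\pi^*)\ge(1-\varepsilon)\ALG$ whp.
\item[(iii)] If $p=n^{-\alpha}$ with fixed $\alpha\in(1/2,1)$, then overlap $(1-o(1))\frac n{2\alpha-1}$ is reached whp in time $O(n^2)$. For fixed $c\in(0,1)$, an algorithm that reads at most $n^{2-c}$ matrix entries has overlap at most $(1+o(1))\frac{n}{2\alpha-1+c}$ whp.
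\end{enumerate}
\end{thm}

\begin{remark}
The function $\Phi$ is increasing and strictly concave, and
\begin{equation}\label{eq:Phi}
\sqrt{2v}\le\Phi(v)\le\sqrt{2v}+1,\qquad \Phi(v)\sim\frac1{\log(1/v)}\ \text{ as }v\to0,\qquad \int_0^1\Phi(\lambda t)\,dt\ge\frac{\Phi(\lambda)}2 .
\end{equation}
Put $p_c=\sqrt{\log n/n}$. For $p\ll p_c$ we get $\ALG\sim\OPT\gg Np^2$, so (ii) is an approximation scheme running in time $O_\varepsilon(n^2\log n)$. For $p\gtrsim p_c$, Jensen's inequality keeps $\ALG/\OPT$ away from $1$. The ratio tends to $\sqrt{8/9}$ as $\lambda\to\infty$.
\end{remark}

The second theorem shows that no stable algorithm closes this gap. Write $X=(G,\Gs)$, and let $X^\tau$ be obtained by resampling each of the $2N$ entries independently with probability $\tau$.

\begin{defn}
Let $\omega$ be an independent random seed. A function $F(X,\omega)\in\mathbb R^{n\times n}$ is \emph{$\tau$-stable} if, in Frobenius norm,
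\[
\E\|F(X,\omega)\|^2=O(n),\qquad \E\|F(X,\omega)-F(X^\tau,\omega)\|^2=o(n).
\]
Fix any sequence $e_n=o(n)$. A permutation $\pi$ is a \emph{rounding} of $F$ if $F_{i,\pi(i)}\ge1/2$ for all but $e_n$ indices $i$. An algorithm is $\tau$-stable if the permutation matrix of its output is.
\end{defn}

\begin{thm}\label{thm:stable}
Suppose that $p\le 1/2$ and $\lambda\ge\lambda_0$ for a constant $\lambda_0>0$. Fix $\varepsilon>0$.
\begin{enumerate}
\item[(i)] If $F$ is $\tau$-stable for some $\tau\gg1/(n\log n)$, then whp every rounding $\pi$ of $F(X,\omega)$ has $\Gain(\pi)\le(1+\varepsilon)\ALG$.
\item[(ii)] The algorithm of Theorem~\ref{thm:main}(ii) is $\tau$-stable for $\tau\le(\log n)^{-C(\varepsilon)}$.
\item[(iii)] There is an (inefficient) algorithm that is $\tau$-stable for all $\tau\ll1/(n\log n)$ and has gain at least $(1-\varepsilon)\OPT$ whp.
\end{enumerate}
\end{thm}

\begin{remark}
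In the $p$-biased Fourier basis, $\E\|F(X)-F(X^\tau)\|^2=2\sum_S(1-(1-\tau)^{|S|})\|\widehat F(S)\|^2$. So a polynomial of degree $o(1/\tau)$ with $\E\|F\|^2=O(n)$ is $\tau$-stable. Conversely, a $\tau$-stable function is within $o(n)$ in mean square of its truncation at degree $1/\tau$. Thus polylogarithmic degree reaches $\ALG$, degree $o(n\log n)$ does no better, and any degree $\gg n\log n$ reaches $\OPT$. We do not prove hardness for arbitrary polynomial-time algorithms.
\end{remark}

\subsection{Background and related results}

The closest work after \cite{DDG} is by Du, Gong and Huang \cite{DGH}. They found the maximal gain for $\log n/n\le p\ll p_c$ and for $p_c\ll p\ll1$. They extended the approximation scheme to the first of these ranges, relying on \cite{DDG} when $p=n^{-\alpha}$. In the second range they showed that online algorithms cannot beat $\sqrt{8/9}\,\OPT$, and that this value is attained when $p\le(\log n)^{-4}$. For stable algorithms they ruled out success with high probability above $\beta_0\OPT$, for some constant $\beta_0<1$. They left open the ranges $p<\log n/n$, $p\asymp p_c$ and $p\asymp1$, and asked whether $\sqrt{8/9}$ is also the threshold for stable algorithms. The two theorems above address all of these questions.

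The order of magnitude of the maximal gain is studied in \cite{BR,MNS}, and random regular graphs are treated in \cite{DM}. For $p\gtrsim p_c$, our lower bound in Theorem~\ref{thm:main}(i) is an adaptation of the truncated second moment argument of Wu, Xu and Yu \cite{WXY}. When $p\asymp p_c$ that bound can also be deduced from their Theorem~2, so we do not count it as new.

Sharp thresholds for stable algorithms are often proved through the branching overlap gap property of Huang and Sellke \cite{HS1}, which applies to Lipschitz algorithms. In \cite{HS2} the same authors prove strong low-degree hardness for several problems, in the framework of \cite{GJW}, and note that they do not know how to combine their method with the branching property. Our proof does not use that property. It borrows from \cite{HS2} the use of positive correlation along a reversible noise chain, and the principle that rigid solutions are hard to find. Theorem~\ref{thm:stable}(iii) parallels their low-degree upper bound for spin glasses.

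\subsection{An overview of our method}

For $p=n^{-\alpha}$ we follow \cite{DDG} in matching one tree at a time. We attach every tree to one fixed set of seed vertices, which turns the task into packing copies of a single balanced graph. Janson's inequality shows that every maximal packing is almost perfect, as in the standard argument for partial factors \cite[Section~4.2]{JLR}. No correlations between steps need to be tracked. Our tree is a caterpillar of the kind used for dense subgraphs in \cite{BCCFV}, and its copies can be listed in quadratic time.

For larger $p$ we match blocks of vertices in turn. A vertex matched after $tn$ others gains about $\Phi(\lambda t)\log n$, and these gains add up to $\ALG$. For very small $p$ we match pieces of spanning forests.

For hardness, we observe that a permutation beating $\ALG$ contains a \emph{core}: a set of $tn$ pairs, each of which gains more than $(1+\delta)\Phi(\lambda t)\log n$ from the others. Each new pair in a core costs $n^{-1-\delta}$ in probability but brings only about $n$ choices. Hence cores cannot move gradually as the input is resampled. The difficulty is that the core inside a stable output may jump. We overcome this by taking unions of cores over nearby inputs. All these unions nearly fit in one set of size $O(n)$, so by pigeonhole they move gradually at some scale.

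\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:stable}}

Fix a small $\delta>0$. The constant in $O(\delta)$ is absolute, while other constants may depend on $\delta$ and $\lambda_0$. Let $b=\lceil\log\log\log n\rceil$. Passing to subsequences, we assume that $np$ has a limit in $[0,\infty]$ and that $p$ stays in one of the ranges
\[
\text{(A)}\ \ p<\frac{\log n}n,\qquad \text{(B)}\ \ \frac{\log n}n\le p\le n^{-1/2-1/\sqrt b},\qquad \text{(C)}\ \ p>n^{-1/2-1/\sqrt b}.
\]
In (A) and (B) we have $Np^2\ll\ALG\sim\OPT$, so gain and overlap are interchangeable. In (C) we have $\lambda\ge n^{-o(1)}$.

\subsection{Upper bound of the maximal overlap}

A \emph{matching} is a set $K\subset[n]^2$ with distinct first coordinates and distinct second coordinates. Permutations are the matchings of size $n$, and there are at most $2^nn^j$ matchings of size at most $j$. Write $\bar G=G-p$ and $\bar\Gs=\Gs-p$ entrywise. For $u=(i,i')$ and $v=(j,j')$ in $K$ let
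\[
\xi_{uv}=\bar G_{ij}\bar\Gs_{i'j'},\qquad H(K)=\sum_{\{u,v\}\subset K}\xi_{uv}.
\]
The difference $\Gain(\pi)-H(\pi)=p(|E(G)|+|E(\Gs)|-2Np)$ does not depend on $\pi$. It is centered with standard deviation $O(np^{3/2})=o(\ALG)$, so we may work with $H$ in place of $\Gain$.

The summands of $H(K)$ are independent copies of a variable $\xi\in[-\sigma,1]$ with mean $0$ and variance $\sigma^2$. Hence
\begin{equation}\label{eq:mgf}
\E e^{\theta\xi}-1\le\sigma^2(e^\theta-1-\theta)\qquad(\theta\ge0).
\end{equation}
This gives Bennett's inequality in the form
\begin{equation}\label{eq:bennett}
\Pb[H(K)\ge\Phi(v)y]\le e^{-y}\qquad\text{whenever }\tbinom{|K|}2\sigma^2\le vy .
\end{equation}
We also use classical facts from \cite{ER}. If $np\to c\in(0,\infty)$, then whp the number of components of $G$ and the number of its tree components are both $(1-r(c)+o(1))n$. The function $r$ increases to $1$, satisfies $r(c)\le c/2$, and has $r(c)\sim c/2$ as $c\to0$.

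\begin{proposition}\label{prop:upper}
Whp $\max_\pi\Gain(\pi)\le(1+o(1))\OPT$. Moreover, the upper bound in Theorem~\ref{thm:main}(iii) holds.
\end{proposition}
\begin{proof}
In (B) and (C), apply \eqref{eq:bennett} with $v=\lambda/2$ and $y=n\log n$, and use $n!/n^n\to0$.

Consider (A). If $np\to0$, use $\Ov(\pi)\le|E(G)|$. Otherwise, note that a given matching $K$ spans at least $j=|K|+\lceil\delta n\rceil$ common edges with probability at most $(eNp^2/j)^j=n^{-(1-o(1))j}$. So whp no matching does. Apply this to the restriction of $\pi$ to the components of $G$ that are not trees, and count all the edges of the tree components. Then $\Ov(\pi)$ is at most $(1+\delta)n$ minus the number of tree components. This suffices because $\delta$ is arbitrary.

Now let an algorithm read at most $Q=n^{2-c}$ entries. Whp it sees fewer than $Q'=\lceil2Qp\rceil$ ones, and we stop it once it sees that many. Fix $\pi$, which pairs the entries of $G$ with those of $\Gs$. To read a common edge in full, the algorithm must query the partner of a one found earlier. The number of fully read common edges is therefore dominated by $\mathrm{Bin}(Q',p)$. For fixed $y>0$, it exceeds $yn$ with probability at most $n^{-(2\alpha-1+c-o(1))yn}$. Take a union bound over $\pi$. Finally, given the entries read, the other common edges of the output have expected number at most $Np^2+Q'p=o(n)$.
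\end{proof}

\subsection{Preliminaries of the algorithm}

In range (B), let $a\in[b]$ be the least integer for which
\[
q:=n^{-\alpha'}\log n\le p,\qquad\text{where }\gamma=a/b\text{ and }\alpha'=(1+\gamma)/2 .
\]
Write $np^2=n^{-\gamma_n}$, so that $\gamma_n\ge2/\sqrt b$. Minimality of $a$ gives $\gamma\sim\gamma_n$. By \eqref{eq:Phi}, $\OPT\sim n/\gamma$.

Take a path $1,\dots,a$, called the \emph{spine}, and attach to its vertices new pendant vertices, called \emph{legs}. Choose their numbers so that the subtree $\mathbf T_j$ formed by the first $j$ spine vertices and their legs has $\lfloor j/\gamma\rfloor$ edges. This is possible since $\gamma\le1$. The whole tree $\mathbf T=\mathbf T_a$ has $b$ edges and at most $b$ legs.

Let $\mathbf H_j$ consist of two copies of $\mathbf T_j$ with corresponding legs identified, and let $\mathbf H=\mathbf H_a$. For $j<a$, let $\mathbf H_j^+$ be $\mathbf H_j$ together with both copies of the spine edge $\{j,j+1\}$. For a graph $\mathbf F$ put $\operatorname{ex}(\mathbf F)=|V(\mathbf F)|-\alpha'|E(\mathbf F)|$.

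\begin{lemma}\label{lem:tree}
Every subgraph $\mathbf F\subset\mathbf H$ with at least one edge has $\operatorname{ex}(\mathbf F)\ge1$. Each of $\operatorname{ex}(\mathbf H_j)$ and $\operatorname{ex}(\mathbf H_j^+)$ is at most $2-1/b$.
\end{lemma}
\begin{proof}
A subtree of $\mathbf T$ with spine vertices $i,\dots,j$ has at most
\[
\lfloor j/\gamma\rfloor-\lfloor(i-1)/\gamma\rfloor-\mathbf 1_{\{i>1\}}\le(j-i+1)/\gamma
\]
edges. So a subforest of $\mathbf T$ with $s$ spine vertices, $l$ legs and $e\ge1$ edges satisfies $s\ge\gamma e$. It also satisfies $s+l\ge e+1$. Averaging gives $s+l/2\ge\alpha'e+1/2$. If $\mathbf F$ has edges in both copies of $\mathbf T$, add this inequality over the two copies. Otherwise $\mathbf F$ is a forest and the claim is clear.

For the second assertion, $\operatorname{ex}(\mathbf H_j)=1+j-\gamma\lfloor j/\gamma\rfloor$. This is a multiple of $1/b$ smaller than $1+\gamma$, and $\operatorname{ex}(\mathbf H_j^+)=\operatorname{ex}(\mathbf H_j)+1-\gamma$.
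\end{proof}

In range (C) we use a correlated law on a pair of entries. For $t\le1$ bounded away from $0$, set
\[
x=x(t)=(1-\delta)\,h^{-1}\big(1/(\lambda t)\big),\qquad \rho=x\sigma .
\]

\begin{lemma}\label{lem:tilt}
In range (C) we have $x\le n^{o(1)}$ and $\rho\to0$. In particular $1+x\xi$ is the density of a probability measure $\widetilde\Pb$. It has the following properties.
\begin{enumerate}
\item[(a)] $\widetilde\E\log(1+x\xi)\le(1-\delta+o(1))\frac{\log n}{tn}$, and $\widetilde\E\log^2(1+x\xi)=O\big(\log(2+x)\frac{\log n}n\big)$.
\item[(b)] Under $\widetilde\Pb$, a sum of $j\ge tn$ independent copies of $\xi$ has mean $(1-\delta)\frac j{tn}\Phi(\lambda t)\log n$. Its variance is of smaller order than its squared mean.
\item[(c)] Under $\Pb$, a product $W$ of $j$ independent copies of $1+x\xi$ has $\E|W-1|=O(\sqrt{j\log n/n})$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:Phi}, $x=O(\lambda^{-1/2}+\lambda^{-1})$, which gives the first assertions.

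We claim that $\widetilde\E\log(1+x\xi)=\E h(x\xi)\le(1+o(1))\sigma^2h(x)$. If $p\ge n^{-1/4}$, then $x\to0$, and the claim follows from $h(y)\sim y^2/2$ as $y\to0$. If $p<n^{-1/4}$, the bound $h(y)\le y^2$ gives $\E h(x\xi)\le p^2h(x)+3p^3x^2$. The last term is negligible because $x^2\le2(1+x)h(x)$ and $p(1+x)\to0$. Convexity gives $h(x)\le(1-\delta)/(\lambda t)$, which proves the first bound in (a). The second follows from $(1+y)\log^2(1+y)\le C\log(2+x)h(y)$ for $y\in[-1/2,x]$.

For (b), we have $\widetilde\E\xi=x\sigma^2$ and $\widetilde\E\xi^2\le(1+x)\sigma^2$. By \eqref{eq:Phi}, the variance divided by the squared mean is at most
\[
\frac{1+x}{tnx^2\sigma^2}=O\Big(\frac1{\log n}+\frac1{\Phi(\lambda t)\log n}\Big)=o(1).
\]
Part (c) follows from (a) and Pinsker's inequality.
\end{proof}

\subsection{Description of the algorithm}

To \emph{thin} the graphs to density $q\le p$ is to keep each edge independently with probability $q/p$. In (A) and (B), the matching constructed below is extended arbitrarily to a permutation $\pi^*$. The algorithm is stopped if it exceeds its time bound, which will happen with probability $o(1)$.

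\medskip\noindent\textbf{Range (A).} If $np\le\delta$, pair as many isolated edges of $G$ as possible with isolated edges of $\Gs$. Otherwise fix $c_0$ with $r(c_0)\ge1-\delta$, fix $R$ with $(1-\delta^2)^R\le\delta^2$, and fix $R'$ sufficiently large.
\begin{enumerate}
\item Thin both graphs to density $c/n$, where $c=\min(np,c_0)$. Call the first $\lceil\delta^2n\rceil$ vertices seeds.
\item Form a spanning subgraph $G^\circ$ of $G$. Each vertex at distance $i\in[1,R]$ from the seeds keeps the edge to its least neighbor at distance $i-1$. Seedless components with at most $R$ vertices are kept whole. All other edges are deleted. Form $\Gs^\circ$ in the same way.
\item Match as many components of $G^\circ$ of size at most $R'$ as possible with isomorphic components of $\Gs^\circ$.
\end{enumerate}

\noindent\textbf{Range (B).} Let $m=\lceil n/b\rceil$ and call the vertices of $[m]$ seeds. A \emph{placement} of $\mathbf H$ consists of three injections: of the legs into the seeds, of the first spine into the non-seeds of $G$, and of the second spine into the non-seeds of $\Gs$. It is a \emph{copy} if the first tree is mapped into $G$ and the second into $\Gs$. Copies of $\mathbf H_j$ and $\mathbf H_j^+$ are defined likewise.
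\begin{enumerate}
\item Thin both graphs to density $q$, and match each seed to itself.
\item For every pair $(v,w)$ of non-seeds, tabulate the seeds $s$ with $G_{sv}=\Gs_{sw}=1$.
\item List in turn all copies of $\mathbf H_1,\mathbf H_1^+,\mathbf H_2,\dots,\mathbf H_a$. Use adjacency lists to add spine edges and the table to add legs.
\item Scan the copies of $\mathbf H$. Whenever both spines of a copy consist of unmatched vertices, match the first spine to the second.
\end{enumerate}

\noindent\textbf{Range (C).} Let $k=\lceil1/\delta\rceil$, $m=\lfloor n/k\rfloor$ and $d=4/\delta^2$. Fix disjoint sets $V_0,\dots,V_{k-1}$ of size $m$, and let $\pi^*$ be the identity outside $V_1\cup\dots\cup V_{k-1}$. For $j=1,\dots,k-1$, put $M_j=V_0\cup\dots\cup V_{j-1}$ and $t_j=jm/n$, and perform the following round.
\begin{enumerate}
\item For $v,w\in V_j$ compute $W(v,w)=\prod_{u\in M_j}\big(1+x(t_j)\,\bar G_{vu}\bar\Gs_{w\pi^*(u)}\big)$.
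\item Form a bipartite graph $\Gamma_j\subset V_j\times V_j$ by including $(v,w)$ when $U_{vw}\le dW(v,w)/m$. Here the $U_{vw}$ are independent and uniform on $[0,1]$.
\item Give all pairs $(v,w)$ independent uniform priorities. Build a maximal matching $K_j$ of $\Gamma_j$ greedily, in order of priority.
\item As a directed graph on $V_j$, the matching $K_j$ is a disjoint union of cycles and paths, where a path may be a single vertex. Close each path into a cycle. The result defines $\pi^*$ on $V_j$.
\end{enumerate}

\subsection{Analysis of the algorithm}

Theorem~\ref{thm:main} rests on the next three propositions, which are proved in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:sparse}
In range (A), whp the algorithm takes time $O(n^2)$ and $\Ov(\pi^*)\ge(1-O(\delta))\OPT$. In range (B), whp it takes time $O(n^2)$ and $\Ov(\pi^*)\ge(1-o(1))\OPT$.
\end{proposition}

\begin{proposition}\label{prop:dense}
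In range (C), whp the algorithm takes time $O(n^2+n^3p^2)$ and $H(\pi^*)\ge(1-O(\sqrt\delta))\ALG$, with an absolute constant in $O(\sqrt\delta)$. It is $\tau$-stable for $\tau\le(\log n)^{-2^{k+1}}$.
\end{proposition}

\begin{proposition}\label{prop:second}
Let $\lambda\ge\lambda_0$, $x=x(1/2)$ and $\Lambda_\pi=\prod_{\{u,v\}\subset\pi}(1+x\xi_{uv})$. There are events $\mathcal E_\pi\subset\{H(\pi)\ge(1-2\delta)\OPT\}$ such that $Z=\frac1{n!}\sum_\pi\Lambda_\pi\mathbf 1_{\mathcal E_\pi}$ tends to $1$ in $L^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (ii) and (iii) follow from Propositions~\ref{prop:upper}, \ref{prop:sparse} and~\ref{prop:dense}. The upper bound in (i) is Proposition~\ref{prop:upper}. For the lower bound we may assume that either $\lambda\to0$ or $\lambda\ge\lambda_0$. In the first case $\ALG\sim\OPT$, and we use (ii). In the second, Proposition~\ref{prop:second} gives $Z>0$ whp, so some $\mathcal E_\pi$ occurs.
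\end{proof}

\subsection{Limits of stable algorithms}

Assume now that $\lambda\ge\lambda_0$. A matching $K$ is a \emph{core} of $X$ if $|K|\ge\delta n$ and
\[
\sum_{v\in K\setminus\{u\}}\xi_{uv}(X)\ge(1+\delta)\,\Phi(\lambda|K|/n)\log n\qquad\text{for every }u\in K .
\]

\begin{lemma}\label{lem:peel}
Whp every permutation with $H(\pi)\ge(1+6\delta)\ALG$ contains a core.
\end{lemma}
\begin{proof}
Apply \eqref{eq:bennett} with $v=\lambda$ and $y=2\delta n\log n$. By a union bound, whp every matching $K$ of size at most $\delta n$ has $H(K)\le2\delta\Phi(\lambda)n\log n\le4\delta\ALG$. If $\pi$ contains no core, repeatedly delete a pair that violates the core inequality, until fewer than $\delta n$ pairs remain. This gives
\[
H(\pi)\le(1+\delta)\log n\sum_{j\le n}\Phi(\lambda j/n)+4\delta\ALG=(1+5\delta+o(1))\ALG.\qedhere
\]
\end{proof}

The \emph{noise family} $(X^y)$ indexed by a finite tree is defined as follows. The root carries a copy of $X$, and each child is obtained from its parent by an independent $\tau$-resampling. By reversibility, the law of the family does not depend on the root.

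A \emph{chain of length $T$ and width $s$} is a tree whose nodes are partitioned into sets $Y_0,\dots,Y_T$ of size at most $s$, and which contains a path $o_0o_1\cdots o_T$ with $o_t\in Y_t$. An \emph{$\eta$-drift} is a choice of a core $K^y$ of $X^y$ for every node $y$, such that the unions $L_t=\bigcup_{y\in Y_t}K^y$ satisfy
\[
|L_t\setminus L_{t-1}|\le\eta n\qquad(1\le t\le T).
\]

\begin{proposition}\label{prop:nodrift}
There is $\eta=\eta(\delta,\lambda_0)>0$ with the following property. For every constant $s$ and every $\tau\gg1/(n\log n)$, there is an even $T=o(n\log n)$ such that, for large $n$, any chain of length $T$ and width $s$ admits an $\eta$-drift with probability at most $n^{-n}$.
\end{proposition}

\begin{proposition}\label{prop:drift}
Let $F$ be $\tau$-stable. Suppose that, with probability bounded away from zero, some rounding of $F(X,\omega)$ contains a core of $X$. Then for each $\eta>0$ there are constants $s$ and $c>0$ such that, for large $n$ and every even $T$, some chain of length $T$ and width $s$ admits an $\eta$-drift with probability at least $c^T$.
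\end{proposition}

It is essential that $\eta$ in Proposition~\ref{prop:nodrift} does not depend on $s$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Take $\delta<\varepsilon/7$. If (i) fails, then by Lemma~\ref{lem:peel} the hypothesis of Proposition~\ref{prop:drift} holds along a subsequence. The two propositions give $c^T\le n^{-n}$ with $T=o(n\log n)$, which is false. Part (ii) is contained in Proposition~\ref{prop:dense}.

For (iii), let the seed be a sequence of independent uniform points $(\pi_i,U_i)$ in $S_n\times[0,(1+x)^N]$. Output the first $\pi_i$ with $U_i\le\Lambda_{\pi_i}$. Put $\bar Z=\frac1{n!}\sum_\pi\Lambda_\pi$. Since $\bar Z\ge Z$ and $\E\bar Z=1$, Proposition~\ref{prop:second} gives $\bar Z\to1$ in probability. Given $X$, the output $\pi$ satisfies $\mathcal E_\pi$ with probability $Z/\bar Z$, which tends to $1$ in probability.

Given $X$ and $X^\tau$, the two outputs differ with probability at most
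\[
\bar Z^{-1}\cdot\frac1{n!}\sum_\pi|\Lambda_\pi(X)-\Lambda_\pi(X^\tau)| .
\]
In each summand, the factors not touched by the resampling are common to both products, have mean one, and are independent of the rest. On average at most $2\tau N$ factors are touched. By Lemma~\ref{lem:tilt}(c), each summand has mean $O(\sqrt{\tau n\log n})=o(1)$. So the two outputs agree whp.
\end{proof}

\section{Complementary proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:sparse}}

\emph{Range (B).} The table takes time $O(n^2)$ plus a constant times $\sum_s\deg_G(s)\deg_{\Gs}(s)$, and this sum has mean at most $n^3q^2=o(n^2)$. Steps 3 and 4 take time $O(n^2)$ plus $b^{O(1)}$ for each listed copy. By Lemma~\ref{lem:tree}, the expected number of listed copies is at most $2b\,n^{2-1/b}(\log n)^{2b}$. So the total time is $O(n^2)$ whp.

Fix sets $U,\mathsf U$ of $m$ non-seeds each, and consider the placements whose two spines lie in $U$ and $\mathsf U$. Let $\mu$ be the expected number of these that are copies. Let $\bar\Delta$ be the expected number of ordered pairs of such copies, possibly equal, that share an edge of $G$ or of $\Gs$. Janson's inequality \cite[Theorem~2.14]{JLR} bounds the probability that there is no such copy by $\exp(-\mu^2/(2\bar\Delta))$.

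A uniform placement sends $j$ given vertices of $\mathbf H$ into the corresponding parts of a fixed placement with probability at most $(b/m)^j$. Sum over the subgraph $\mathbf F$ spanned by the shared edges. Lemma~\ref{lem:tree} gives
\[
\frac{\bar\Delta}{\mu^2}\le\sum_{\mathbf F}\Big(\frac bm\Big)^{|V(\mathbf F)|}q^{-|E(\mathbf F)|}\le\frac{4^b\,b^{6b}}{n\log n}=o\Big(\frac1n\Big).
\]
There are at most $4^n$ pairs $(U,\mathsf U)$, so whp every pair supports a copy. Step 4 then leaves fewer than $m$ vertices unmatched in each graph. Each accepted copy matches $a$ vertices and supplies $b$ common edges. These edges are distinct for different copies, since each meets the spine. Thus $\Ov(\pi^*)\ge(n-2m)/\gamma\sim\OPT$.

\medskip\noindent\emph{Range (A).} The time bound is clear. If $np\le\delta$, Chebyshev's inequality shows that whp each graph has at least $(1-3\delta)Np$ isolated edges. This suffices since $r(c)\le c/2$.

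Suppose that $np>\delta$, and let $G$ denote the thinned graph. Call a vertex \emph{stranded} if its ball of radius $R$ contains more than $R$ vertices and no seed. By symmetry under relabeling, the expected number of stranded vertices is at most $(1-\delta^2)^Rn\le\delta^2n$. Components of $G^\circ$ have diameter at most $2R$, and balls of that radius have bounded expected size. So for large $R'$, the expected number of vertices in components of $G^\circ$ larger than $R'$ is at most $\delta^2n$.

Both counts are sums, over vertices, of indicators determined by the labeled ball of radius $5R$. So is the number of vertices in components of $G^\circ$ of any fixed isomorphism type. Resampling one entry changes it with probability $O(1/n)$, and the number of indicators then affected has bounded second moment. By the Efron--Stein inequality, all these counts have variance $O(n)$.

Each component of $G^\circ$ contains a seed, or is a component of $G$, or is a stranded vertex. So whp $G^\circ$ has at most $(1-r(c)+2\delta^2+o(1))n$ components. Those of size at most $R'$ therefore contain at least $(r(c)-3\delta^2-o(1))n$ edges. Since $G^\circ$ and $\Gs^\circ$ have the same law, whp all but $o(n)$ of these components are matched. We conclude using $r(c)\ge\delta/3$ and $r(c)\ge(1-\delta)r(np)$.\qed

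\subsection{Proof of Proposition~\ref{prop:dense}}

We need a version of the usual sampling lemma for the cut norm. For probability measures $\mu,\nu$ on finite sets, let $\|f\|_{\mu,\nu}=\sup_{|\phi|,|\psi|\le1}\iint\phi(y)f(y,z)\psi(z)\,d\mu(y)d\nu(z)$.

\begin{lemma}\label{lem:cut}
Let $\hat\mu,\hat\nu$ be the empirical measures of independent samples of size $m$ from $\mu$ and $\nu$. Then
$\E\|f\|_{\hat\mu,\hat\nu}\le\|f\|_{\mu,\nu}+4m^{-1/2}\|f\|_{L^2(\mu\otimes\nu)}$.
\end{lemma}
\begin{proof}
Write $f_\psi(y)=\int f(y,z)\psi(z)d\nu(z)$, so that $\|f\|_{\hat\mu,\nu}=\sup_\psi\frac1m\sum_i|f_\psi(y_i)|$. Let $\epsilon_i$ be independent uniform signs. By symmetrization, $\E\|f\|_{\hat\mu,\nu}-\|f\|_{\mu,\nu}\le\frac2m\E\sup_\psi\sum_i\epsilon_i|f_\psi(y_i)|$. The contraction principle \cite[Section~4.2]{LT} says that removing the absolute values does not decrease this expectation. So the right side is at most
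\[
\frac2m\int\E\Big|\sum_i\epsilon_if(y_i,z)\Big|\,d\nu(z)\le 2m^{-1/2}\|f\|_{L^2(\mu\otimes\nu)} .
\]
Repeat the argument in the second variable, conditionally on $\hat\mu$.
\end{proof}

\noindent\emph{Running time.} The value $W(v,w)$ is determined by the degrees of $v$ and $w$ into $M_j$, and the number of $u\in M_j$ with $G_{vu}=\Gs_{w\pi^*(u)}=1$. All these numbers are found by scanning the pairs of neighbors of $u$ and $\pi^*(u)$, for each $u$. Whp all degrees are at most $2np$, so this takes time $O(n^2+n^3p^2)$. The graph $\Gamma_j$ has at most $dm$ edges in expectation, so the other steps take time $O(n^2)$ whp.

\medskip\noindent\emph{One round.} Condition on the entries inside $M_j$ and on the earlier rounds. Since $\pi^*(M_j)=M_j$, the $2m$ rows $(G_{vu})_{u\in M_j}$ and $(\Gs_{w\pi^*(u)})_{u\in M_j}$ are independent, each with the product Bernoulli law $\mu$. View $W$ as a function of two rows. The operator with kernel $W$ multiplies a Fourier character of degree $i$ by $\rho^i$. Hence $\|W-1\|_{\mu,\mu}\le\rho=o(1)$.

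Let $f=\min(W,n^{1-\delta/2})-1$. By Lemma~\ref{lem:tilt}(a) and Chebyshev's inequality,
\[
\E(W-n^{1-\delta/2})_+\le\widetilde\Pb[\log W>(1-\delta/2)\log n]=o(1).
\]
Thus $\|f\|_{\mu,\mu}=o(1)$. Also $\E f^2\le n^{1-\delta/2}+1=o(m)$. By Lemma~\ref{lem:cut}, whp
\[
\sum_{A\times B}(f+1)\ge\delta^2m^2/2\qquad\text{for all }A,B\subset V_j\text{ with }|A|,|B|\ge\delta m .
\]
Given such rows, the probability that some such pair $A,B$ spans no edge of $\Gamma_j$ is at most $4^me^{-d\delta^2m/2}=o(1)$. Since $K_j$ is maximal, $|K_j|\ge(1-\delta)m$ whp.

Let $S(v,w)=\sum_{u\in M_j}\bar G_{vu}\bar\Gs_{w\pi^*(u)}$ and $g_j=(1-\delta)\Phi(\lambda t_j)\log n$. Lemma~\ref{lem:tilt}(b) gives
\[
\E\sum_{(v,w)\in\Gamma_j}|S(v,w)-g_j|\le dm\,\widetilde\E|S-g_j|=o(mg_j).
\]
Therefore, whp,
\begin{equation}\label{eq:mainpart}
\sum_{j=1}^{k-1}\sum_{(v,w)\in K_j}S(v,w)\ge(1-\delta-o(1))\sum_{j=1}^{k-1}mg_j\ge(1-O(\delta))\ALG .
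\end{equation}

\noindent\emph{The remaining pairs.} Whp at most $2\delta n^2$ summands of $H(\pi^*)$ are absent from \eqref{eq:mainpart}. Their index set is determined by $\pi^*$ and the set of vertices of $G$ covered by the $K_j$, so it has at most $2^nn!$ possible values. Fix one of them. The corresponding sum has variance at most $2\delta\lambda n\log n$, and its terms are at least $-\sigma$, where $\sigma=o(\sqrt\lambda)$. By Bernstein's inequality, the sum is below $-3\sqrt{\delta\lambda}\,n\log n$ with probability at most $n^{-2n}$. A union bound and \eqref{eq:Phi} show that whp the absent summands contribute at least $-O(\sqrt\delta)\ALG$.

\medskip\noindent\emph{Stability.} Run the algorithm on $X$ and $X^\tau$ with the same seed, and mark the second run by primes. Let $y_j$ be $\tau+1/n$ plus $1/n$ times the expected number of vertices of $M_j$ on which the outputs differ.

Fix $v,w\in V_j$. Condition on the earlier rounds of both runs and on the set of resampled entries. Call $u\in M_j$ \emph{shared} if the outputs agree at $u$ and neither $G_{vu}$ nor $\Gs_{w\pi^*(u)}$ is resampled. The product over shared $u$ is a common factor of $W(v,w)$ and $W'(v,w)$. It has mean one and is independent of all the other factors. The expected number of unshared $u$ is at most $2ny_j$. So Lemma~\ref{lem:tilt}(c) gives $\E|W-W'|=O(\sqrt{y_j\log n})$, and hence
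\[
\E|\Gamma_j\triangle\Gamma_j'|=O\big(n\sqrt{y_j\log n}\big).
\]

Given the row of a vertex, its edges in $\Gamma_j$ are independent, each with probability at most $d/m$. So $\Gamma_j\cup\Gamma_j'$ has maximum degree at most $2\log n$ with probability $1-O(n^{-2})$. In that case, the expected number of its trails of length $\ell=\lceil20\log n\rceil$ with increasing priorities is at most $2m(2\log n)^\ell/\ell!=O(n^{-2})$. Assume that there is no such trail.

Add one edge $e_0$ to a subgraph of $\Gamma_j\cup\Gamma_j'$, staying inside this union, and compare the two greedy matchings. Their symmetric difference has maximum degree at most two. Each of its edges other than $e_0$ is adjacent to an earlier one of its edges. So it has at most $2\ell$ edges. It follows that $|K_j\triangle K_j'|\le2\ell\,|\Gamma_j\triangle\Gamma_j'|$. Adding or deleting one pair of a matching changes at most two values in Step~4. We obtain $y_{j+1}\le C(\log n)^{3/2}\sqrt{y_j}$. Since $y_1=\tau+1/n$, this gives $y_k\le C^2(\log n)^3y_1^{2^{1-k}}=o(1)$.\qed

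\subsection{Proof of Proposition~\ref{prop:second}}

Since $\lambda\ge\lambda_0$, we have $x=O(1)$ and $\rho^2\le C\log n/n$ for a constant $C\ge1$. Put $\beta=1/(4C)$. For $S\subset[n]$, let $\Lambda_{\pi,S}$ be the product of the factors of $\Lambda_\pi$ that come from pairs inside $S$. Let $\mathcal E_\pi$ be the event that
\[
H(\pi)\ge(1-2\delta)\OPT\qquad\text{and}\qquad \Lambda_{\pi,S}\le n^{(1-\delta/2)|S|}\ \text{ for all }|S|\ge\beta n .
\]
Under the measure with density $\Lambda_\pi$, the first condition holds whp by Lemma~\ref{lem:tilt}(b). By Lemma~\ref{lem:tilt}(a), $\log\Lambda_{\pi,S}$ is a sum of bounded independent variables, with mean at most $(1-\delta+o(1))|S|\log n$ and variance $O(n\log n)$. By Bernstein's inequality, each $S$ violates the second condition with probability $e^{-\Omega(n\log n)}$. Hence $\E Z\to1$.

Fix $\pi,\pi'$. Suppose that $\pi^{-1}\pi'$ has $j$ transpositions and a fixed-point set $S$ of size $i$. The product $\Lambda_\pi\Lambda_{\pi'}$ splits into independent factors, one for each orbit of $\pi^{-1}\pi'$ on pairs of vertices. An orbit of length $l$ contributes a factor of mean $1+\rho^{2l}$, because only the empty and the full term in its expansion have nonzero mean.

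Apart from the pairs inside $S$, there are $j$ orbits of length one and at most $(2j+1)n$ of length two. So the orbits not inside $S$ contribute at most
\[
\exp\big(\rho^2j+\rho^4(2j+1)n+\rho^6n^2\big)=e^{o(1)(1+j)} .
\]
The pairs inside $S$ contribute at most $e^{\rho^2i^2}$. If $i\ge\beta n$, we instead use $\mathcal E_\pi$ and $\E\Lambda_{\pi',S}=1$ to bound their contribution by $n^{(1-\delta/2)i}$.

A uniform permutation has $i$ fixed points and $j$ transpositions with probability at most $1/(i!j!)$. Therefore
\[
\E Z^2\le1+\sum_{i<\beta n}\sum_{j\ge0}\frac{e^{\rho^2i^2+o(1)(1+j)}-1}{i!\,j!}+O(1)\sum_{i\ge\beta n}\frac{n^{(1-\delta/2)i}}{i!}.
\]
The last sum is $o(1)$. For $1\le i<\beta n$ we have $e^{\rho^2i}\le e\sqrt i$, as one checks separately for $i\le\sqrt n$ and for $i>\sqrt n$. So the double sum tends to zero by dominated convergence. Thus $\E Z^2\le1+o(1)$.\qed

\subsection{Proof of Proposition~\ref{prop:nodrift}}

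For a matching $K$ of size $tn\ge\delta n$, let $\theta_K=\log(1+h^{-1}(1/(\lambda t)))$. Since $h(e^\theta-1)\ge\theta^2/2$,
\[
\theta_K\le\theta_*:=\sqrt{2/(\delta\lambda)}=O(1),\qquad\text{and}\qquad z:=\theta_*\sigma=\sqrt{2\log n/(\delta n)} .
\]
Direct substitution gives $\theta_K\Phi(\lambda t)\log n-|K|\sigma^2(e^{\theta_K}-1-\theta_K)=\log n$. Hence
\begin{equation}\label{eq:cost}
\theta_K(1+\delta)\Phi(\lambda t)\log n-|K|\sigma^2(e^{\theta_K}-1-\theta_K)\ge(1+\delta)\log n .
\end{equation}

Consider a noise family. A \emph{term at location $(e,f)$} is a variable $\theta\,\bar G^y_e\bar\Gs^y_f$, where $0\le\theta\le\theta_*$, $y$ is a node, and $e,f$ are pairs of vertices.

\begin{lemma}\label{lem:cluster}
Take a deterministic collection of terms in which each $e$ and each $f$ is used at most $D$ times, where $D$ is a constant. Let $\psi_{ef}$ be the sum of the terms at location $(e,f)$. Then
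\[
\log\E\exp\Big(\sum_{e,f}\psi_{ef}\Big)\le\sum_{e,f}\E[e^{\psi_{ef}}-1]+o(n).
\]
If $\psi_{ef}$ has at most $j$ terms, then $\E[e^{\psi_{ef}}-1]\le C_j\log n/n$, where $C_j$ depends only on $j,\delta,\lambda_0$. The latter bound also holds conditionally on which entries are resampled along each edge of the tree.
\end{lemma}
\begin{proof}
By convexity and \eqref{eq:mgf}, $\E[e^{\psi_{ef}}-1]\le\sigma^2(e^{j\theta_*}-1-j\theta_*)=O_j(z^2)$. This uses only the marginal law of each $X^y$, which the conditioning does not change.

For the first claim, view the locations as the edges of a bipartite graph of maximum degree at most $D$. Its vertices carry the independent vectors $(G_e^y)_y$ and $(\Gs_f^y)_y$. Put $\phi_{ef}=e^{\psi_{ef}}-1$, and for a connected set $\mathcal C$ of locations put $w(\mathcal C)=\E\prod_{\mathcal C}\phi_{ef}$. Expanding the product and splitting each edge set into components gives
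\[
\E\prod_{e,f}(1+\phi_{ef})\le\exp\Big(\sum_{\mathcal C}|w(\mathcal C)|\Big).
\]
A single location has weight $\E\phi_{ef}\ge0$. It remains to bound the larger sets.

Let $a_e$ be the maximum of $|\bar G_e^y|$ over the terms using $e$, and define $a_f$ likewise. These variables are independent, are at most $1$, and have mean $O(\sigma)$. Moreover
\[
|\psi_{ef}|,\,|\phi_{ef}|\le C\theta_*a_ea_f,\qquad|\phi_{ef}-\psi_{ef}|\le C\theta_*^2a_ea_f .
\]
If $\mathcal C$ has two edges, the product of its two $\psi$'s has mean zero, since it is linear in the centered vector at an endpoint of $\mathcal C$. Hence $|w(\mathcal C)|=O(\theta_*^3\sigma^3)=O(z^3)$. If $\mathcal C$ has $j\ge3$ edges, then it has at least $\max(3,j/D)$ vertices, so $|w(\mathcal C)|\le C^jz^{\max(3,j/D)}$. There are at most $2ND^{2j}$ connected sets with $j$ edges. The total over $j\ge2$ is therefore $O(n^2z^3)=o(n)$.
\end{proof}

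Choose the constants in the following order:
\[
\eta=\min\Big(\frac\delta4,\frac{\delta}{2C_2}\Big),\qquad J=\Big\lceil\frac{2(s+2)}{\delta\eta}\Big\rceil,\qquad B=s+2\eta J,\qquad \ell=\Big\lceil\frac{4(B+2)}\delta\Big\rceil .
\]
Take an even $T_0$ with $1/\tau\ll T_0\ll n\log n$, and set $T=\ell T_0$.

Given an $\eta$-drift, we extract a bounded configuration from it, as in the ladder argument of Wein \cite{Wein}. Put $t_0=0$ and $U_0=L_0$. Let $t_i$ be the first $t>t_{i-1}$ with $|L_t\setminus U_{i-1}|>\eta n$, and put
\[
A_i=L_{t_i}\setminus U_{i-1},\qquad U_i=U_{i-1}\cup A_i .
\]
The drift condition gives $\eta n<|A_i|\le2\eta n$. We distinguish two cases.

\medskip\noindent\emph{Case 1: the times $t_1,\dots,t_J$ all exist.} Let $A=\bigcup_{i\le J}A_i$. Record the times, the sets $U_0,A_1,\dots,A_J$, and the at most $Js$ matchings $K^y$ with $y\in Y_{t_1}\cup\dots\cup Y_{t_J}$. All these sets lie in $U_J$, whose size is $\Theta(n)$ and at most $sn+|A|$. So for each value of $|A|$, the number of possible records is at most $n^{sn+|A|}e^{O(n)}$.

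Fix a record. For each $u\in A_i$, choose $y(u)\in Y_{t_i}$ such that $u$ lies in $K_u:=K^{y(u)}$. Consider the terms
\[
\theta_{K_u}\,\xi_{uv}(X^{y(u)}),\qquad u\in A,\ v\in K_u\setminus\{u\}.
\]
Each entry is used at most $2Js$ times. Two terms can share a location in only two ways.
\begin{itemize}
\item They come from unordered pairs of the form $\{(i,i'),(j,j')\}$ and $\{(i,j'),(j,i')\}$. Such a location is determined by the vertex $i$ and two of the recorded matchings. So there are $O(n)$ of these locations.
\item They come from $(u,v)$ and $(v,u)$. Since $K_u\subset U_i$ for $u\in A_i$, this forces $u$ and $v$ to lie in the same $A_i$. So there are at most $\frac12\sum_i|A_i|^2\le\eta n|A|$ such locations. Those not of the first kind carry exactly two terms.
\end{itemize}
Let $\Sigma$ be the sum of all the terms. By Lemma~\ref{lem:cluster} and \eqref{eq:mgf},
\[
\log\E e^{\Sigma}\le\sum_{u\in A}|K_u|\sigma^2(e^{\theta_{K_u}}-1-\theta_{K_u})+C_2\eta|A|\log n+o(n).
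\]
If the recorded matchings are cores, then $\Sigma\ge\sum_{u\in A}\theta_{K_u}(1+\delta)\Phi(\lambda|K_u|/n)\log n$. By Markov's inequality and \eqref{eq:cost}, this has probability at most $n^{-(1+\delta/2)|A|}e^{o(n)}$. Since $\delta|A|/2\ge\delta J\eta n/2\ge(s+2)n$, Case~1 has total probability at most $n^{-2n}e^{O(n)}$.

\medskip\noindent\emph{Case 2: the construction stops earlier.} Then some set $U$ with $|U|\le Bn$ satisfies $|L_t\setminus U|\le\eta n$ for all $t\le T$. For $1\le i\le\ell$, let $X_i$ be the input and $K_i$ the core at the node $o_{iT_0}$. The number of possibilities for $(K_1,\dots,K_\ell)$ is at most $n^{Bn+\ell\eta n}e^{O(n)}$.

Fix one possibility, and consider the terms $\theta_{K_i}\xi_{uv}(X_i)$ for unordered pairs $\{u,v\}\subset K_i$. Each location $(e,f)$ carries at most one term for each $i$. With probability $1-O(e^{-\tau T_0})=1-o(1)$, both $e$ and $f$ are resampled between $X_i$ and $X_{i+1}$ for every $i$. On this event the terms at $(e,f)$ are independent. Off it, we use the conditional bound of Lemma~\ref{lem:cluster}. Hence
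\[
\E[e^{\psi_{ef}}-1]\le\sum_{\text{terms at }(e,f)}\sigma^2(e^\theta-1-\theta)+o(\log n/n).
\]
There are $O(n^2)$ locations, so by Lemma~\ref{lem:cluster} the sum $\Sigma$ of all the terms satisfies
\[
\log\E e^\Sigma\le\frac12\sum_i|K_i|^2\sigma^2(e^{\theta_{K_i}}-1-\theta_{K_i})+o(n\log n).
\]
A core $K$ has $H(K)\ge\frac12|K|(1+\delta)\Phi(\lambda|K|/n)\log n$. By Markov's inequality and \eqref{eq:cost}, all the $K_i$ are cores with probability at most $n^{-\ell\delta n/2+o(n)}$. Since $B+\ell\eta-\ell\delta/2\le-2$, Case~2 has total probability at most $n^{-2n+o(n)}$.

For large $n$, the two bounds sum to less than $n^{-n}$.\qed

\subsection{Proof of Proposition~\ref{prop:drift}}

Call an input $X$ \emph{good} if $\|F(X,\omega)\|^2\le Bn$ and some rounding of $F(X,\omega)$ contains a core of $X$. By Markov's inequality, we can choose constants $B,\kappa>0$ and fix a value of $\omega$ for each $n$ so that
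\[
\Pb[X\text{ is good}]\ge\kappa,\qquad\E\|F(X)-F(X^\tau)\|^2=o(n).
\]
For each good $X$, fix one such core $K(X)$.

Let $\mathbb T_0$ be a single node. Let $\mathbb T_{j+1}$ consist of two copies of $\mathbb T_j$, called its \emph{halves}, with their roots joined by an edge. One of the two roots is the new root. Put $k=\lceil(16B+1)/\eta\rceil$.

Let $g_j(X)$ be the probability that all inputs in the noise family on $\mathbb T_j$ are good, given the input $X$ at the root. The noise operator is self-adjoint, positive semidefinite, and fixes constants. Hence
\[
\E g_{j+1}=\E[g_j(X)g_j(X^\tau)]\ge(\E g_j)^2 .
\]
So all inputs on $\mathbb T_k$ are good with probability at least $\kappa^{2^k}$.

Let $o$ be the root of $\mathbb T_k$. By stability, whp $\|F(X^y)-F(X^o)\|^2=o(n)$ for all $2^k$ nodes $y$. Suppose that this holds and that all inputs are good. Then all but $o(n)$ pairs $u\in\bigcup_yK(X^y)$ satisfy $F_u(X^o)\ge1/4$. Therefore
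\[
\Big|\bigcup_{y\in\mathbb T_k}K(X^y)\Big|\le(16B+1)n\le k\eta n .
\]
Starting from $\mathbb T_k$, pass $k$ times to a half whose union of cores is the smaller of the two. In one of these steps the size of the union drops by at most $\eta n$. At that step, the unions $L,L'$ over the two halves satisfy $|L\cup L'|-\min(|L|,|L'|)\le\eta n$. Equivalently,
\begin{equation}\label{eq:close}
|L\setminus L'|\le\eta n\quad\text{and}\quad|L'\setminus L|\le\eta n .
\end{equation}
Fewer than $2^k$ subtrees can be split in this process, and the restriction of the noise family to each of them is again a noise family. So for some $j<k$, the following event has probability at least $c=2^{-k-1}\kappa^{2^k}$: all inputs on $\mathbb T_{j+1}$ are good, and its halves satisfy \eqref{eq:close}. Call this event $\mathcal R$. It is symmetric in the two halves.

Take copies $Y_0,\dots,Y_T$ of $\mathbb T_j$ and join their roots into a path. This is a chain of width $s=2^k$. The states $(X^y)_{y\in Y_t}$ form a stationary Markov chain. It is reversible, since two consecutive states are distributed as the two halves of the noise family on $\mathbb T_{j+1}$. Multiply its transition kernel by the indicator of $\mathcal R$, and call the resulting operator $Q$. Then $Q$ is self-adjoint with respect to the stationary law. As $T$ is even, Jensen's inequality for the spectral measure of the constant function $1$ gives
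\[
\Pb[\text{all $T$ consecutive pairs of states satisfy }\mathcal R]=\langle1,Q^T1\rangle\ge\langle1,Q1\rangle^T\ge c^T .
\]
On this event the cores $K(X^y)$ form an $\eta$-drift.\qed

\end{document}
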